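\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{Lengths, curvature and Hitchin representations\\ from the energy spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

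\begin{document}
\maketitle

\begin{abstract}
The energy spectrum of a homotopy class of maps from a closed surface $S$ to a Riemannian manifold is the least Dirichlet energy in the class, viewed as a function on Teichm\"uller space. Slegers proved that the energy spectrum of a non-positively curved metric on $S$ determines its simple length spectrum. We prove this for every target and every homotopy class. For negatively curved metrics on $S$ we show that the energy spectrum also determines the Floquet spectrum of the Jacobi operator along each simple closed geodesic. We then answer Slegers' question on Hitchin representations, in every dimension and every genus: the energy spectrum, and even the simple length spectrum, determines a Hitchin representation up to the contragredient and, in genus two, the hyperelliptic involution.
\end{abstract}

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\geq 2$ with fundamental group $\Gamma$ and Teichm\"uller space $\T(S)$. A homotopy class $[f]$ of maps from $S$ to a Riemannian manifold $(N,\rho)$ defines a function $\E$ on $\T(S)$, whose value at $X$ is the infimum of the Dirichlet energies of the Lipschitz maps $X\to N$ in $[f]$. Following Slegers \cite{Sle} we call $\E$ the \emph{energy spectrum}. For a metric on $S$ itself we take $[f]=[\mathrm{id}]$. This paper is about how much of the target can be read off from $\E$.

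The main theorem of \cite{Sle} states that the energy spectrum of a non-positively curved metric on $S$ determines the lengths of simple closed curves. That paper also treats Kleinian surface groups, and it asks two questions. How does the energy spectrum compare with the full marked length spectrum? Does it determine a Hitchin representation?

We first show that the theorem needs no hypothesis, and that it has a converse up to bounded error. We write $\ell_\rho$ for the infimal length in a free homotopy class and $\Ext$ for extremal length.

\begin{theorem*}[Theorems \ref{thm:length} and \ref{thm:bounded}]
For every $(N,\rho)$, every $[f]$ and every essential simple closed curve $\gamma$,
\[
\ell_\rho(f\circ\gamma)^2=2\inf_{X\in\T(S)}\Ext_X(\gamma)\,\E(X).
\]
Two arbitrary Riemannian metrics on $S$ have the same simple length spectrum if and only if their energy spectra differ by a bounded function.
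\end{theorem*}

The proof is short and builds on estimates of Minsky \cite{Min}. The next result shows that the exponentially small terms of $\E$ see the curvature $K$. Along a closed geodesic $\gamma$ of unit speed, let $D_\gamma(\mu)$ be the trace of the monodromy of the equation $-\phi''-(K\circ\gamma)\phi=\mu\phi$. This entire function encodes the Floquet spectrum of the Jacobi operator. It determines, for instance, the Lyapunov exponent of $\gamma$ and the integrals of $K$ and $K^2$ over $\gamma$.

\begin{theorem*}[Theorem \ref{thm:floquet}]
The energy spectrum of a negatively curved metric on $S$ determines $D_\gamma$ for every simple closed geodesic $\gamma$.
\end{theorem*}

\begin{corollary*}[Corollary \ref{cor:analytic}]
A hyperbolic metric is determined up to isotopy by its energy spectrum among all real analytic metrics of negative curvature.
\end{corollary*}

In genus two the hyperelliptic involution $\iota$ acts trivially on $\T(S)$. As a consequence the energy spectrum is strictly weaker there than the marked length spectrum (Proposition \ref{prop:genustwometric}). We do not settle whether, for $g\geq3$, the energy spectrum determines every negatively curved metric. The second question, on the other hand, we answer completely. Let $\rho^*$ denote the contragredient of a representation $\rho$.

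\begin{theorem*}[Theorem \ref{thm:hitchin}]
Let $g,n\geq2$. For Hitchin representations $\rho,\sigma\colon\Gamma\to\PSL(n,\R)$, taken up to conjugacy in $\PGL(n,\R)$, the following are equivalent.
\begin{enumerate}
\item[(a)] They have the same energy spectrum.
\item[(b)] Every non-separating simple closed curve has the same translation length for $\rho$ and $\sigma$ in the symmetric space.
\item[(c)] $\sigma\in\{\rho,\rho^*\}$, or $g=2$ and $\sigma\in\{\rho\circ\iota,\rho^*\circ\iota\}$.
\end{enumerate}
\end{theorem*}

Dal'Bo and Kim \cite{DK} proved rigidity of Zariski dense representations for the translation lengths of \emph{all} curves. For simple curves, Bridgeman, Canary and Labourie \cite{BCL} proved rigidity for the spectral radius, and Wang \cite{Wan} recently proved it for the Hilbert length. Both of these results require $g\geq3$, and both concern a linear function of the logarithms of the eigenvalues, whereas translation length is their Euclidean norm. Our proof also gives the genus two case of Wang's theorem (Remark \ref{rmk:hilbert}).

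Several ingredients come from this literature. Expanding the eigenvalues of a curve under repeated Dehn twists is the method of \cite{BC,BCL}. Twisting two representations simultaneously, and passing from integral to real twists, is used in \cite{Wan}. For $g\geq3$ our last step is the theorem of \cite{BCL}. The new points are a description of the linear span of the Jordan projections of simple curves (Lemma \ref{lem:span}), which parallels the classification of Zariski closures by Guichard and Sambarino \cite{Sam}, and a Toda type identity that resolves genus two (Lemma \ref{lem:toda}).

\section{Prerequisites}
\subsection{Extremal length}
For an essential simple closed curve $\gamma$, the number $\Ext_X(\gamma)$ is the infimum of the reciprocals of the moduli of annuli in $X$ with core $\gamma$. By \cite[Proposition 3.1]{Min},
\begin{equation}\label{eq:minsky}
\ell_\rho(f\circ\gamma)^2\leq 2\Ext_X(\gamma)\,\E(X).
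\end{equation}
Let $\Phi\neq0$ be a holomorphic quadratic differential on $X$, written $(dx+i\,dy)^2$ away from its zeroes. Let $i(\gamma,\Phi)$ be the infimum of $\int|dx|$ over loops homotopic to $\gamma$. A loop transverse to the foliation $dx=0$ attains this infimum \cite[Expos\'e 5]{FLP}. By \cite[Theorem 5.1]{GM} and the density of weighted simple curves among measured foliations,
\begin{equation}\label{eq:gm}
\sup_{\gamma}\frac{i(\gamma,\Phi)^2}{\Ext_X(\gamma)}=\int_X dx\,dy,
\end{equation}
where $\gamma$ runs over the essential simple closed curves.

We will use the following surfaces. Fix a smooth metric on $S$ in which a neighbourhood of $\gamma$ is a flat cylinder of circumference one. Cut along $\gamma$ to obtain a surface $Z$, and glue in the cylinder $A=\R/\Z\times[0,M]$ with coordinate $z=s+it$. If $\theta M\in\Z$, we mark the result by the map to $S$ that is the identity on $Z$ and collapses $A$ onto $\gamma$ by $(s,t)\mapsto s+\theta t$. This defines $X_{M,\theta}\in\T(S)$. For any loop of length $l$ and constant speed homotopic to $f\circ\gamma$, some Lipschitz map in $[f]$ sends $\gamma$ to that loop. Composing it with the marking gives
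\begin{equation}\label{eq:test}
2\E(X_{M,\theta})\leq l^2(1+\theta^2)M+C
\end{equation}
with $C$ independent of $M$.

\subsection{Harmonic maps}
The energy of a map is $\mathcal{E}(f)=\frac12\int|df|^2$. For any Riemannian metric $\rho$ on $S$ and any $X\in\T(S)$ there is a harmonic diffeomorphism $f\colon X\to(S,\rho)$ compatible with the marking \cite{JS}. Its Hopf differential
\[
\Phi=\big(|f_s|^2-|f_t|^2-2i\langle f_s,f_t\rangle\big)dz^2
\]
is holomorphic. Where $\Phi=(dx+i\,dy)^2\neq 0$ there is a function $u>0$ with
\begin{equation}\label{eq:pullback}
f^*\rho=\cosh^2u\,dx^2+\sinh^2u\,dy^2,\qquad u_{xx}+u_{yy}=-(K\circ f)\sinh u\cosh u.
\end{equation}
The second formula is the Gauss equation of the first. If $K<0$, then $f$ is the unique energy minimiser in its class, $\E$ is differentiable, and $d\E$ at $X$ is a fixed non-zero multiple of the real part of the cotangent vector $\Phi$ (see \cite{DW}). In that case $\E$ determines $\Phi$ at every $X$.

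\subsection{Hill's equation}\label{sec:hill}
We refer to \cite{MW} for these facts. Let $p>0$ be smooth and $\ell$-periodic, and let $D(\mu)$ be the trace of the monodromy of $-\phi''+p\phi=\mu\phi$. The function $D$ is entire. For every $b\in\R$ there is a unique $\mu=\mu(b)\in\R$ for which the equation has a solution $e^{bs}\chi(s)$ with $\chi$ positive and $\ell$-periodic, and then $D(\mu(b))=2\cosh(b\ell)$. The function $\mu(b)$ is continuous, even and strictly decreasing in $|b|$. The number $\mu(0)>0$ is the least root of $D=2$. It is at most the mean of $p$, with equality only if $p$ is constant. Finally, $\log D(-\kappa^2)=\kappa\ell+\frac{1}{2\kappa}\int_0^\ell p+O(\kappa^{-3})$ as $\kappa\to\infty$.

\subsection{Hitchin representations}\label{sec:hitchinfacts}
The Hitchin component $\Hit=\Hit_n(S)$ consists of the $\PGL(n,\R)$-conjugacy classes of deformations of Fuchsian representations composed with the irreducible representation into $\PSL(n,\R)$. It is a connected real analytic manifold \cite{Hit}, preserved by $\rho\mapsto\rho^*$ and by the mapping class group. The energy spectrum of $\rho\in\Hit$ is that of the natural homotopy class of maps from $S$ to the quotient of the symmetric space by $\rho(\Gamma)$.

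Labourie \cite{Lab} proved that $\rho$ is discrete and faithful, and that for $\gamma\neq1$ the element $\rho(\gamma)$ has a lift with distinct positive eigenvalues. Their logarithms, in decreasing order, form the Jordan projection $\lambda_\rho(\gamma)\in\fa=\{v\in\R^n:\sum v_i=0\}$. Up to a fixed factor, the translation length of $\rho(\gamma)$ is $|\lambda_\rho(\gamma)|$. For $1\leq k\leq n-1$ we put
\[
\alpha_k(v)=v_k-v_{k+1},\qquad \omega_k(v)=v_1+\dots+v_k,\qquad \alpha_k^\vee=e_k-e_{k+1},
\]
so that $v=\sum\omega_k(v)\alpha_k^\vee$. Also by \cite{Lab}, there is a continuous equivariant map $\xi_\rho=(\xi^1_\rho,\dots,\xi^{n-1}_\rho)$ from $\partial\Gamma$ to the space of flags. It sends the attracting fixed point $\gamma^+$ to the attracting flag of $\rho(\gamma)$, and distinct points to transverse flags. The lines $\xi_\rho^1$ at any $n$ distinct points are independent, and the dual statement holds for the hyperplanes $\xi^{n-1}_\rho$.

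We use two results of Bridgeman, Canary and Labourie.

\begin{theorem}[{\cite[Corollary 4.1 and Theorem 1.1]{BCL}}]\label{thm:bcl}
(i) If the axes of $\gamma,\gamma'\in\Gamma$ have disjoint closures, then any $n$ of the $2n$ eigenlines of $\rho(\gamma)$ and $\rho(\gamma')$ are independent.

(ii) If $g\geq3$ and $\rho,\sigma\in\Hit$ have equal spectral radii on all oriented non-separating simple closed curves, then $\rho=\sigma$.
\end{theorem}

\section{Comparison with the length spectra}
\begin{theorem}\label{thm:length}
For every $(N,\rho)$, every $[f]$ and every essential simple closed curve $\gamma$,
\[
\ell_\rho(f\circ\gamma)^2=2\inf_{X\in\T(S)}\Ext_X(\gamma)\,\E(X)=2\lim_{M\to\infty}\Ext_{X_{M,0}}(\gamma)\,\E(X_{M,0}).
\]
\end{theorem}
\begin{proof}
We have $\Ext_{X_{M,0}}(\gamma)\leq1/M$. So \eqref{eq:test} bounds the upper limit of the last expression by $l^2$ for every $l>\ell_\rho(f\circ\gamma)$. The opposite inequality is \eqref{eq:minsky}.
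\end{proof}

For hyperbolic metrics, an estimate of the following form is due to Minsky \cite{Min}.

\begin{theorem}\label{thm:bounded}
For every Riemannian metric $\rho$ on $S$ and every $X\in\T(S)$,
\[
0\leq\E(X)-\frac12\sup_\gamma\frac{\ell_\rho(\gamma)^2}{\Ext_X(\gamma)}\leq\Area(S,\rho),
\]
where $\gamma$ runs over the essential simple closed curves. Hence two metrics have the same simple length spectrum if and only if their energy spectra differ by a bounded function.
\end{theorem}
\begin{proof}
The first inequality is \eqref{eq:minsky}. Let $f$ be a harmonic diffeomorphism. If $\Phi=0$, its energy is the area. Otherwise \eqref{eq:pullback} gives
\[
\E(X)\leq\int\big(\tfrac12+\sinh^2u\big)\,dx\,dy\leq\frac12\int dx\,dy+\Area(S,\rho).
\]
Since $f^*\rho\geq dx^2$, we have $\ell_\rho(\gamma)\geq i(\gamma,\Phi)$, and the second inequality follows from \eqref{eq:gm}. This proves one direction of the last claim. The other follows from the limit in Theorem \ref{thm:length}, because $\Ext_{X_{M,0}}(\gamma)\to0$.
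\end{proof}

\begin{proposition}\label{prop:genustwometric}
If $g=2$, there are negatively curved metrics on $S$ with equal energy spectra and different marked length spectra.
\end{proposition}
\begin{proof}
Let $h$ be a hyperbolic metric for which $\iota$ is an isometry. Let $\rho=e^{w}h$, where $w$ is $C^2$-small and $w\circ\iota\neq w$. As $\iota$ acts trivially on $\T(S)$, the metrics $\rho$ and $\iota^*\rho$ have the same energy spectrum. An isometry between them that is isotopic to the identity would be conformal for $h$, hence equal to the identity, and this is impossible. By Otal's theorem \cite{Ota} their marked length spectra differ.
\end{proof}

\section{Curvature along simple closed geodesics}
\begin{theorem}\label{thm:floquet}
If two negatively curved metrics on $S$ have the same energy spectrum, then their simple closed geodesics in any given homotopy class have the same length and the same function $D_\gamma$.
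\end{theorem}

We will recover $D_\gamma$ from the rate at which a period of the Hopf differential converges on the surfaces $X_{M,\theta}$. Harmonic maps on long cylinders were analysed for hyperbolic targets in \cite{Min,Wol}.

Fix a negatively curved metric $\rho$ and a simple closed geodesic $\gamma$ of length $\ell$, and put $p=-K\circ\gamma$. Fix a rational $\theta\geq0$ and let $M\to\infty$ with $\theta M\in\Z$. Let $f$ be the harmonic map on $X_{M,\theta}=Z\cup A$. Constants $c,C>0$ are independent of $M$. Put $r=\min(t,M-t)$ on $A$ and $r=0$ on $Z$, and let $\eta=\ell(ds+\theta\,dt)$. Lift $f|_A$ to the cover of $S$ with group $\langle\gamma\rangle$ and project orthogonally onto the closed geodesic. This gives a smooth map $\tau\colon A\to\R/\ell\Z$ with $d\tau^2\leq f^*\rho$.

\begin{lemma}\label{lem:bounded}
Both $\sup|df|$ and
\[
W=\int_Z|df|^2+\int_A\big(|df|^2-|d\tau|^2+|d\tau-\eta|^2\big)
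\]
are bounded independently of $M$.
\end{lemma}
\begin{proof}
The energy of $f$ on a unit ball is at most $C(1+W)$. The interior gradient estimate for harmonic maps into non-positively curved targets gives $|df|\leq C\sqrt{1+W}$. Write $\int_A\tau_t=\ell\theta M+\delta$. Since $\int_A\tau_s=\ell M$, we find
\[
2\mathcal{E}(f)=W+|\eta|^2M+2\ell\theta\delta.
\]
So $W+2\ell\theta\delta\leq C$ by \eqref{eq:test}, and it suffices to show that $|\delta|\leq C\sqrt{1+W}$.

Lift $f$ to a map $\tilde f$ of universal covers, and $A$ to a $\gamma$-invariant strip $\R\times[0,M]$. The two adjacent lifts of components of $Z$ have stabilisers $\Gamma_0$ and $\gamma^{\theta M}\Gamma_1\gamma^{-\theta M}$, where $\Gamma_0$ and $\Gamma_1$ are non-abelian and independent of $M$. Fixed generators of $\Gamma_0$ move $\tilde f(0,0)$ by at most $C\sqrt{1+W}$, and the same holds for $\Gamma_1$ and $\gamma^{-\theta M}\tilde f(0,M)$. The maximal displacement under such a set of generators is a proper convex function, so it grows at least linearly. Both points therefore lie within $C\sqrt{1+W}$ of a fixed base point. This gives the bound on $\delta$.
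\end{proof}

By elliptic regularity all derivatives of $f$ are bounded. On $A$ write $\Phi=\varphi\,dz^2$. By \eqref{eq:pullback},
\[
\Delta u=Vu,\qquad V=-|\varphi|\,(K\circ f)\,\frac{\sinh u\cosh u}{u}.
\]

\begin{lemma}\label{lem:model}
(i) For every $\epsilon>0$ there is an $R$ such that, for all large $M$, the following holds on $\{r\geq R\}$:
\[
|\varphi-\ell^2(1-i\theta)^2|+u+|d\tau-\eta|+|\Delta\tau|+\big|V-|\eta|^2p(\tau)\big|\leq\epsilon.
\]
(ii) For every $R$ there is a $c>0$ such that $u\geq c$ on $\{r\leq R\}$ for all large $M$.
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:bounded} the mean of $\varphi$ over $A$ is $\ell^2(1-i\theta)^2+O(M^{-1/2})$. As $\varphi$ is bounded and holomorphic, it differs from its mean by $O(e^{-2\pi r})$. So for large $r$ and $M$ the function $|\varphi|$ is bounded below, $u$ is bounded above, and $V\geq c$. The maximum principle gives $u\leq Ce^{-cr}$ there.

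Now translate $f$ by any sequence of heights with $r\to\infty$. A subsequence converges smoothly to a harmonic map of the infinite cylinder with pullback metric $\eta^2$. Such a map is a unit speed geodesic composed with $\ell(s+\theta t)$, and this geodesic is closed and homotopic to $\gamma$. It is therefore $\gamma$, which gives the remaining estimates.

(ii) The function $\nu=\tanh u$ extends, with value $1$, to a Lipschitz function across the zeroes of $\Phi$. By \eqref{eq:pullback} it satisfies $\Delta\nu\leq C\nu$ weakly, and the Jacobian of $f$ is at most $\nu|df|^2$. Suppose that the infimum of $\nu$ on $\{r\leq R\}$ tends to zero along a subsequence. The weak Harnack inequality shows that $\nu\to0$ in $L^1$ on a component of the fixed surface $\{r<R+1\}$. On that component a limit of $f$ is harmonic with vanishing Jacobian, so its image lies in a geodesic \cite[Theorem 3]{Samp}. This is impossible, because the limit is injective on a non-abelian fundamental group.
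\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floquet}]
With $\mu(b)$ as in Section \ref{sec:hill}, let $\kappa_\theta$ be the unique positive solution of $\kappa^2=\mu(\theta\kappa)$. Let $P_M$ be the integral of $|dx|$ over the circle $t=M/2$. We claim that
\begin{equation}\label{eq:rate}
\lim_{M\to\infty}-\frac1M\log(\ell-P_M)=\ell(1+\theta^2)\kappa_\theta.
\end{equation}

By Lemma \ref{lem:model}(i) we have $|dx|\geq c\,ds$ along this circle, so $P_M=i(\gamma,\Phi)$. The image of the circle has length at least $\ell$, and the loop $f^{-1}(\gamma)$ has $\int|dx|\geq P_M$. Applying \eqref{eq:pullback} to these two loops gives
\begin{equation}\label{eq:period}
c\inf_{Z\cup A}u^2\leq\ell-P_M\leq C\max_{t=M/2}u^2.
\end{equation}

For $\kappa\in\R$ put $k=\ell(1+\theta^2)\kappa$ and $v_\kappa=e^{-kt}\chi(\tau)$, where $e^{-\theta\kappa s}\chi(s)$ is the positive solution of Hill's equation for $\mu(\theta\kappa)$. Differentiating and using Lemma \ref{lem:model}(i), we get on $\{r\geq R\}$
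\[
\frac{\Delta v_\kappa}{v_\kappa}-V=|\eta|^2\big(\kappa^2-\mu(\theta\kappa)\big)+O(\epsilon).
\]
Take $\epsilon$ small, depending on $\kappa$. If $0<\kappa<\kappa_\theta$, then $v_{\kappa}$ and $v_{-\kappa}$ are supersolutions of $\Delta-V$. The maximum principle gives $u\leq C(v_\kappa+e^{-kM}v_{-\kappa})$, so $u\leq Ce^{-kM/2}$ on the middle circle. If $\kappa>\kappa_\theta$, then $v_\kappa-Ce^{-kM}$ is a subsolution, and for large $C$ it is negative at $t=M-R$. By Lemma \ref{lem:model}(ii), $u$ dominates a fixed positive multiple of it. Hence $u\geq ce^{-kM/2}$ for $R\leq t\leq M/2$ and large $M$. The same argument applies to the other half of the cylinder, and Lemma \ref{lem:model}(ii) covers the rest of the surface. Letting $\kappa\to\kappa_\theta$ in \eqref{eq:period} proves \eqref{eq:rate}.

The energy spectrum determines $\ell$, by Theorem \ref{thm:length}, and it determines $\Phi$ and hence $P_M$. So it determines $\kappa_\theta$ for every rational $\theta\geq0$. The numbers $\kappa_\theta^2$ are distinct and bounded, and $D_\gamma(\kappa_\theta^2)=2\cosh(\ell\theta\kappa_\theta)$. These values determine the entire function $D_\gamma$.
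\end{proof}

\begin{corollary}\label{cor:analytic}
A real analytic metric of negative curvature that has the energy spectrum of a hyperbolic metric is isotopic to that metric.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:floquet} and Section \ref{sec:hill}, both $\mu(0)$ and the mean of $p$ equal $1$ along every simple closed geodesic. So $K+1$ vanishes on all of these geodesics. The zero set of a non-zero analytic function on $S$ has finite length, hence $K\equiv-1$. Hyperbolic metrics with the same simple length spectrum are isotopic.
\end{proof}

\section{Rigidity of Hitchin representations}
\begin{theorem}\label{thm:hitchin}
For $g,n\geq2$ and $\rho,\sigma\in\Hit_n(S)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The energy spectra of $\rho$ and $\sigma$ coincide.
\item[(b)] $|\lambda_\rho(\gamma)|=|\lambda_\sigma(\gamma)|$ for every non-separating simple closed curve $\gamma$.
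\item[(c)] $\sigma\in\{\rho,\rho^*\}$, or $g=2$ and $\sigma\in\{\rho\circ\iota,\rho^*\circ\iota\}$.
\end{enumerate}
\end{theorem}

The work lies in showing that (b) implies (c). We first recover the Jordan projections of simple curves from their norms, and then treat genus two. In this section \emph{curve} means oriented non-separating simple closed curve.

\subsection{Twisting}
Put $[k]=\{1,\dots,k\}$ and $[k]'=[k-1]\cup\{k+1\}$. For an $n\times n$ matrix $A$ with minors $A_{I,J}$ we write
\[
\Delta_k(A)=A_{[k],[k]},\qquad x_k(A)=\frac{A_{[k]',[k]}}{\Delta_k(A)},\qquad y_k(A)=\frac{A_{[k],[k]'}}{\Delta_k(A)},
\]
and $\Delta_0=1$. Eigenbases are ordered by decreasing eigenvalue. The symbol $O(z)$ stands for a convergent power series in $z$ without constant term.

\begin{lemma}\label{lem:expansion}
Let $a,b\in\Gamma$ be simple loops crossing exactly once, and let $A$ be the matrix of $\rho(a)$ in an eigenbasis of $\rho(b)$. Then all minors of $A$ are non-zero. Put $z_j=e^{-m\alpha_j(\lambda_\rho(b))}$. For large $m$,
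\[
\omega_k(\lambda_\rho(ab^m))=m\,\omega_k(\lambda_\rho(b))+\log|\Delta_k(A)|+z_k\big(x_k(A)y_k(A)+O(z)\big).
\]
The dominant left and right eigenvectors of $\wedge^k\rho(ab^m)$ are $l$ and $(\wedge^kA)r$, where
\[
l=e^*_{[k]}+z_k\big(y_k(A)e^*_{[k]'}+O(z)\big),\qquad r=e_{[k]}+z_k\big(x_k(A)e_{[k]'}+O(z)\big).
\]
\end{lemma}
\begin{proof}
The columns of $A$ form an eigenbasis of $\rho(aba^{-1})$. The axes of $b$ and $aba^{-1}$ are distinct lifts of a simple closed geodesic, so the first claim follows from Theorem \ref{thm:bcl}(i).

We have $\wedge^k\rho(b)^m=e^{m\omega_k(\lambda_\rho(b))}Q$ with $Q$ diagonal. The entry of $Q$ at $[k]$ is $1$, the entry at $[k]'$ is $z_k$, and every other entry is $z_k$ times a non-constant monomial in $z$. At $z=0$ the matrix $(\wedge^kA)Q$ has rank one and non-zero eigenvalue $\Delta_k(A)$. So its dominant eigenvalue $\nu$ and the corresponding eigenvectors are analytic near $z=0$. The equations $\nu l=l(\wedge^kA)Q$ and $\nu r=Q(\wedge^kA)r$ give the expansions of $l$ and $r$. The $[k]$-component of the second equation then gives that of $\nu$.
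\end{proof}

We will compare coefficients in such expansions by the following observation.

\begin{itemize}
\item[$(*)$] Let $\beta_1,\dots,\beta_q>0$ be rationally independent, and let $F_0,\dots,F_d$ be convergent power series. If $\sum_jm^jF_j(e^{-m\beta_1},\dots,e^{-m\beta_q})=0$ for all large integers $m$, then every $F_j$ is zero.
\end{itemize}

Indeed, distinct monomials decay at distinct rates, and these rates form a discrete set. So if some term were non-zero, one term would dominate all the others.

Cutting $S$ along a curve $b$ presents $\Gamma$ as an HNN extension with stable letter $a$. Replacing $\rho(a)$ by $\rho(a)\rho(b)^t$ defines a real analytic flow on $\Hit$ whose time-one map is a Dehn twist about $b$. This is one of Goldman's twist flows \cite{Gol}.

Fix $(\rho,\sigma)$, and let $\Orb\subset\Hit\times\Hit$ be its orbit under the group generated by these flows, acting on both factors at once. Dehn twists about non-separating curves generate the mapping class group, so $\Orb$ is invariant under that group. At each point of $\Orb$ we have the pair of Jordan projections $\lambda(\gamma)\in\fa\oplus\fa$.

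\begin{lemma}\label{lem:orbit}
(i) If a polynomial $P$ vanishes at $(\lambda_\rho(\gamma),\lambda_\sigma(\gamma))$ for all curves $\gamma$, then $P(\lambda(\gamma))=0$ on all of $\Orb$, for all curves $\gamma$.

(ii) Let $F_1,F_2,\dots$ belong to a finite-dimensional space of analytic functions on $\Hit\times\Hit$. If no $F_i$ vanishes identically on $\Orb$, then there is a point of $\Orb$ at which no $F_i$ vanishes.
\end{lemma}
\begin{proof}
(i) It suffices to consider one flow. Along it, $P(\lambda(\gamma))$ is an analytic function of $t$ that vanishes on $\Z$. The matrix entries are sums of real exponentials in $t$, so this function is definable in the real exponential field. By Wilkie's theorem \cite{Wil} its zero set is a finite union of points and intervals. It therefore vanishes identically.

(ii) A finite sequence of flows defines an analytic map $\Psi\colon\R^d\to\Orb$. Concatenating two sequences gives a map whose image contains both images. By finite dimensionality we can thus choose $\Psi$ so that no $F_i\circ\Psi$ is identically zero. Now apply Baire's theorem in $\R^d$.
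\end{proof}

\subsection{Jordan projections of simple curves}
Let $\ft\subset\fa\oplus\fa$ be the span of the vectors $\lambda(b)$ over all points of $\Orb$. It does not depend on the curve $b$, because the mapping class group is transitive on curves. Index the simple roots of $\fa\oplus\fa$ by the vertices of two paths, $1,\dots,n-1$ and $1',\dots,(n-1)'$. Give $j$ and $j'$ the weight $c_j=c_{j'}=j(n-j)$. Write $j\sim k$ if $\alpha_j=\alpha_k$ on $\ft$. For an equivalence class $C$, let $\alpha_C$ be this common restriction and put
\[
h_C=\sum_{j\in C}c_j\alpha_j^\vee.
\]
We call a point of $\Orb$ \emph{generic for $b$} if every integral combination of simple roots that vanishes at $\lambda(b)$ vanishes on $\ft$. Such points exist by Lemma \ref{lem:orbit}(ii).

\begin{lemma}\label{lem:span}
The forms $\alpha_C$ are a basis of $\ft^*$, and the vectors $h_C$ are a basis of $\ft$. At a point generic for $b$ the numbers $\alpha_C(\lambda(b))$ are rationally independent. If $a$ crosses $b$ once, then at such a point $\lambda(ab^m)-m\lambda(b)$ is a power series in the variables $\zeta_C=e^{-m\alpha_C(\lambda(b))}$, and the coefficient of $\zeta_C$ is a non-zero multiple of $h_C$.
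\end{lemma}
\begin{proof}
Work at a generic point. The numbers $\alpha_C(\lambda(b))$ are distinct, and we number the classes $C_1,\dots,C_q$ so that they increase. By Lemma \ref{lem:expansion}, the vectors $\lambda(ab^m)-m\lambda(b)\in\ft$ converge. Their differences $\varepsilon_m\in\ft$ from the limit satisfy
\[
\omega_k(\varepsilon_m)=\zeta_C\,(d_k+o(1)),\qquad d_k\neq0,\quad k\in C.
\]
Let $\pi_i$ be the projection onto the coordinates $\omega_k$ with $k\in C_i\cup\dots\cup C_q$. The vectors $\pi_i(\varepsilon_m)/\zeta_{C_i}$ converge to a non-zero element of $\pi_i(\ft)$ supported on $C_i$. Hence $\dim\pi_i(\ft)>\dim\pi_{i+1}(\ft)$, and $\dim\ft\geq q$.

On the other hand, $\ft$ lies in the $q$-dimensional space where $\alpha_j=\alpha_k$ for all $j\sim k$. So it equals that space. This gives the claim about $\ft^*$, and rational independence follows from genericity.

By $(*)$, each coefficient of the series $\varepsilon_m$ lies in $\ft$. The coefficient of $\zeta_C$ is $w_C=\sum_{k\in C}d_k\alpha_k^\vee$. These $q$ vectors have disjoint supports, so they form a basis of $\ft$. Every simple root takes the value $2$ on $\sum_Ch_C$, so this vector lies in $\ft$. Expanding it in the basis $(w_C)$ shows that $h_C$ is a multiple of $w_C$.
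\end{proof}

If $j\notin C$, then $-\alpha_j(h_C)$ is the total weight of the neighbours of $j$ in $C$. Lemma \ref{lem:span} therefore implies:

\begin{itemize}
\item[$(**)$] If $j\sim k$ and $C$ is a class not containing them, then the neighbours of $j$ in $C$ and the neighbours of $k$ in $C$ have the same total weight.
\end{itemize}

\begin{proposition}\label{prop:jordan}
If $|\lambda_\rho|=|\lambda_\sigma|$ on all curves, then $\lambda_\rho=\lambda_\sigma$ on all curves or $\lambda_\rho=\lambda_{\sigma^*}$ on all curves.
\end{proposition}
\begin{proof}
Let $C$ be the class of the vertex $1$. We first show that $C$ meets the second path. Let $B$ be the symmetric bilinear form with $B((v,v'),(v,v'))=|v|^2-|v'|^2$. By Lemma \ref{lem:orbit}(i), $B(\lambda(ab^m),\lambda(ab^m))=0$ at a point generic for $b$. By $(*)$, the coefficient of $m\zeta_C$ vanishes, which means that $B(\lambda(b),h_C)=0$. If $C$ were contained in the first path, this number would be $\sum_{j\in C}c_j\alpha_j(\lambda(b))>0$.

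Next we show that $C$ contains an endpoint of the second path. By $(**)$, the total weight $w$ of the neighbours outside $C$ is the same for all vertices of $C$. If $w=0$, then $C$ contains both paths. Otherwise $2\notin C$ and $w=c_2=2(n-2)$.

Suppose that $C$ contains neither $1'$ nor $(n-1)'$, and take a maximal interval of the second path contained in $C$. It is not a single vertex, because all weights are at least $n-1$. It has no interior vertex, because $w\neq0$. So it is a pair $\{j',(j+1)'\}$ with $c_{j-1}=c_{j+2}=2(n-2)$, which forces $j=3$ and $n=7$. Then $(**)$, applied to $1\sim3'$, gives $2\sim2'$. But the neighbours of $2'$ in $C$ have total weight $12$, while those of $2$ have total weight $6$ or $18$. This contradicts $(**)$.

Suppose that $1\sim1'$. If $i\sim i'$ for all $i\leq j$, where $j\leq n-2$, then the equations $\alpha_j(h_{C'})=\alpha_{j'}(h_{C'})$ for all classes $C'$ show that $j+1\sim(j+1)'$. By induction $\lambda_\rho=\lambda_\sigma$ on all curves. If instead $1\sim(n-1)'$, the same induction gives $j\sim(n-j)'$ for all $j$, that is, $\lambda_\rho=\lambda_{\sigma^*}$ on all curves.
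\end{proof}

\subsection{Genus two}
\begin{proposition}\label{prop:genustwo}
If $g=2$ and $\lambda_\rho=\lambda_\sigma$ on all curves, then $\sigma=\rho$ or $\sigma=\rho^*\circ\iota$.
\end{proposition}

Write $\Gamma=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]\rangle$, where $[a,b]=aba^{-1}b^{-1}$. Let $\U_i$ be the set of pairs obtained from $(a_i,b_i)$ by the moves $(a,b)\mapsto(ab^{\pm1},b)$ and $(a,b)\mapsto(a,ba^{\pm1})$. These moves come from Dehn twists and preserve the commutator. So the elements of $\U_1\times\U_2$ are standard generating sets, all related by mapping classes. From now on $((a_1,b_1),(a_2,b_2))$ denotes any one of them. The elements $a_i$, $b_i$ and $a_1a_2$ are curves. If $(a,b)\in\U_i$, then three moves show that
\begin{equation}\label{eq:moves}
(b^{-1},bab^{-1})\in\U_i\quad\text{and}\quad(aba^{-1},a^{-1})\in\U_i.
\end{equation}
It follows that $(a,b)_m:=(b^{-1},bab^{m-1})$ lies in $\U_i$ for all $m$.

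Let $\psi_i$ be the automorphism $a\mapsto[a,b]a^{-1}$, $b\mapsto ab^{-1}a^{-1}$ of $\langle a_i,b_i\rangle$. Checking the moves shows that it does not depend on $(a,b)\in\U_i$. It fixes $[a,b]$, and its square is conjugation by $[a,b]$. So $\psi_1$ and $\psi_2^{-1}$ combine to an automorphism of $\Gamma$ whose square is inner and which acts by $-1$ on homology. This automorphism represents $\iota$, and on $\partial\Gamma$ it satisfies
\begin{equation}\label{eq:iota}
\iota(b_1^-)=a_1b_1^+,\qquad\iota(a_2b_2^+)=b_2^-.
\end{equation}

Given $\rho\in\Hit$, choose an eigenbasis of $\rho(b)$ of determinant $\pm1$ for each $(a,b)\in\U_i$. Let $A_i$ be the matrix of $\rho(a_i)$ in the eigenbasis of $\rho(b_i)$. Let $Y^+$ be the matrix of $\rho(a_2)$ from the eigenbasis of $\rho(b_2)$ to that of $\rho(b_1)$. Define $Y^-$ by exchanging the indices $1$ and $2$. The minors $\Delta_k(Y^\pm)$ are non-zero by transversality of the limit flags. Put
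\[
G_k^\pm=\log|\Delta_k(Y^\pm)|,\qquad
M_k^+=e^{\alpha_k(\lambda_\rho(b_1))}\,y_k(A_1)\,x_k(A_2)\,\frac{\Delta_{k-1}(Y^+)\Delta_{k+1}(Y^+)}{\Delta_k(Y^+)^2},
\]
and define $M_k^-$ by exchanging the indices. Note that $G_0^\pm=G_n^\pm=0$. The numbers $M_k^\pm$ do not depend on the choice of bases, and they are nowhere vanishing analytic functions on $\Hit$.

For functions on a product of two sets, we write $F\equiv F'$ if $F-F'$ is a function of the first variable plus a function of the second. Up to $\equiv$, the functions $G_k^\pm$ on $\U_1\times\U_2$ are also independent of the bases. The next lemma says that they solve a discrete form of the Toda equations.

\begin{lemma}\label{lem:toda}
(i) On $\U_1\times\U_2$ we have $\log|M_k^\pm|\equiv G_{k-1}^\pm-2G_k^\pm+G_{k+1}^\pm$.

(ii) Put $z_j=e^{-m_1\alpha_j(\lambda_\rho(b_1))}$ and $z_j'=e^{-m_2\alpha_j(\lambda_\rho(b_2))}$. As functions of large $(m_1,m_2)$,
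\[
G_k^\pm\big((a_1,b_1)_{m_1},(a_2,b_2)_{m_2}\big)\equiv z_kz_k'\big(M_k^\pm+O(z,z')\big),
\]
where $M_k^\pm$ is evaluated at $((a_1,b_1),(a_2,b_2))$.
\end{lemma}
\begin{proof}
Part (i) is immediate from the definitions. For (ii) it suffices to treat $G_k^+$. The minor $\Delta_k(Y^+)$ pairs the dominant left eigenvector of $\wedge^k\rho(b_1)$ with the dominant right eigenvector of $\wedge^k\rho(a_2b_2a_2^{-1})$. For the new pairs these two group elements become $b_1(a_1b_1^{m_1})b_1^{-1}$ and $a_2b_2^{m_2}$. By Lemma \ref{lem:expansion}, the left-hand side is therefore $\equiv\log|l\,(\wedge^kY^+)\,r|$, where
\begin{align*}
l&=e_{[k]}^*+z_k\big(e^{\alpha_k(\lambda_\rho(b_1))}y_k(A_1)e^*_{[k]'}+O(z)\big),\\
r&=e_{[k]}+z_k'\big(x_k(A_2)e_{[k]'}+O(z')\big).
\end{align*}
Discard the terms of this series that involve only $z$ or only $z'$. What remains is divisible by $z_kz_k'$. The coefficient of $z_kz_k'$ is $M_k^+$, by the Desnanot--Jacobi identity
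\[
Y_{[k],[k]}Y_{[k]',[k]'}-Y_{[k],[k]'}Y_{[k]',[k]}=\Delta_{k-1}(Y)\Delta_{k+1}(Y).\qedhere
\]
\end{proof}

The right-hand side in (ii) tends to zero when either $m_i$ tends to infinity. So if two linear combinations of such series are related by $\equiv$, then they are equal.

\begin{proof}[Proof of Proposition \ref{prop:genustwo}]
By Lemma \ref{lem:orbit}(i), the two Jordan projections agree on all curves throughout $\Orb$. In Steps 1 and 2 we let $(\rho,\sigma)$ range over $\Orb$.

\emph{Step 1: there is a sign $\epsilon$ such that $M_1^+(\rho)=M_1^\epsilon(\sigma)$ on all of $\Orb$ and all of $\U_1\times\U_2$.} The element $\gamma=a_1b_1^{m_1}a_2b_2^{m_2}$ is a curve. Its image is conjugate to $D_1^{m_1}Y^+D_2^{m_2}Y^-$, where $D_i$ is the diagonal form of $\rho(b_i)$. So as $m_1,m_2\to\infty$,
\[
\omega_k\big(\lambda_\rho(\gamma)-m_1\lambda_\rho(b_1)-m_2\lambda_\rho(b_2)\big)\longrightarrow G_k^++G_k^-.
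\]
Hence $G_k^++G_k^-$ is the same for $\rho$ and $\sigma$. By Lemma \ref{lem:toda}(ii), so is $M_1^++M_1^-$. By Lemma \ref{lem:expansion}, so are the products $x_1(A_i)y_1(A_i)$, and therefore so is $|M_1^+M_1^-|$. The sign of $M_1^+M_1^-$ is constant on the connected space $\Hit$. As the sums and the products agree, we get
\[
\big(M_1^+(\rho)-M_1^+(\sigma)\big)\big(M_1^+(\rho)-M_1^-(\sigma)\big)=0\quad\text{on }\Orb.
\]
By Lemma \ref{lem:orbit}(ii), for a fixed generating set one factor vanishes on all of $\Orb$. Since $\Orb$ is invariant under the mapping class group, the same factor vanishes for every element of $\U_1\times\U_2$.

\emph{Step 2: $M_k^+(\rho)=M_k^\epsilon(\sigma)$ for all $k$.} Suppose that this holds for all indices up to $k\leq n-2$ and fails for $k+1$ at some generating set. By Lemma \ref{lem:orbit}(ii), it fails at a point of $\Orb$ that is generic for both $b_1$ and $b_2$. Put $H_j=G_j^+(\rho)-G_j^\epsilon(\sigma)$ at this point. By Lemma \ref{lem:toda}(i),
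\[
H_{k-1}-2H_k+H_{k+1}\equiv0.
\]
Insert the expansions of Lemma \ref{lem:toda}(ii). The variables $z_j,z_j'$ are the same for $\rho$ and $\sigma$, and they depend only on the class of $j$. By Lemma \ref{lem:span} we can apply $(*)$ in $m_1$ and then in $m_2$. The only term of $H_j$ of degree one in each set of variables is $\big(M_j^+(\rho)-M_j^\epsilon(\sigma)\big)z_jz_j'$. It vanishes for $j\leq k$, so it vanishes for $j=k+1$. This is a contradiction.

Now return to the original pair. Lemma \ref{lem:toda}(i) and the invertibility of the Cartan matrix give
\[
G_1^+(\rho)\equiv G_1^\epsilon(\sigma).
\]
The entry $\Delta_1(Y^+)$ pairs a linear form with kernel $\xi^{n-1}(b_1^-)$ and a vector in $\xi^1(a_2b_2^+)$. Passing to the contragredient exchanges lines and hyperplanes, so \eqref{eq:iota} gives $G_1^-(\sigma)\equiv G_1^+(\sigma^*\circ\iota)$. It remains to prove the following.

\emph{Step 3: if $\rho,\sigma\in\Hit$ and $G_1^+(\rho)\equiv G_1^+(\sigma)$, then $\rho=\sigma$.} Denote the linear forms and vectors just described by $l$ and $v$. The cross ratios $l(v)l'(v')/\big(l(v')l'(v)\big)$ have the same absolute values for $\rho$ and $\sigma$. They have the same signs, because $\Hit$ is connected. After rescaling, all pairings $l(v)$ therefore agree.

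The forms span $(\R^n)^*$ and the vectors span $\R^n$. So after conjugating $\sigma$, the forms and the vectors themselves agree. By \eqref{eq:moves} and continuity, this means that
\[
\xi^{n-1}_\rho=\xi^{n-1}_\sigma\text{ on }\Lambda_1,\qquad\xi^1_\rho=\xi^1_\sigma\text{ on }\Lambda_2,
\]
where $\Lambda_i$ is the closure of $\{a^+:(a,b)\in\U_i\}$. The set $\Lambda_i$ contains $\lim_{m\to\infty}(ab^{-m})^+=(aba^{-1})^-$. By \eqref{eq:moves}, it thus contains both fixed points of both entries of every pair in $\U_i$.

Let $(a,b)\in\U_i$. The points $(ba^m)^+$ are distinct and lie in $\Lambda_i$, and so do their images $a\cdot(ba^m)^+=(aba^{m-1})^+$. For $i=2$, it follows that $\rho(a)$ and $\sigma(a)$ agree on infinitely many points of projective space in general position. For $i=1$, the same holds in the dual projective space. In both cases $\rho(a)=\sigma(a)$. By \eqref{eq:moves} these elements $a$ generate $\Gamma$, so $\rho=\sigma$.
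\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:hitchin}]
The inverse transpose induces an isometry of the symmetric space, and $\iota$ acts trivially on $\T(S)$. So (c) implies (a). By Theorem \ref{thm:length}, (a) implies (b).

Assume (b). By Proposition \ref{prop:jordan}, after possibly replacing $\sigma$ by $\sigma^*$, we have $\lambda_\rho=\lambda_\sigma$ on all curves. Now (c) follows from Theorem \ref{thm:bcl}(ii) if $g\geq3$, and from Proposition \ref{prop:genustwo} if $g=2$.
\end{proof}

\begin{remark}\label{rmk:hilbert}
Conclusion (c) also follows from equality of the Hilbert lengths $\sum_k\alpha_k(\lambda)$ on all curves. The hypothesis of Proposition \ref{prop:jordan} was used only to show that the class of $1$ meets the second path. If it does not, then by $(**)$ no class meets both paths, so $\ft$ contains $\sum_{j=1}^{n-1}c_j\alpha_j^\vee$. But by Lemma \ref{lem:orbit}(i) the difference of the two Hilbert lengths vanishes on $\ft$, and it does not vanish on this vector. This recovers \cite[Theorem 1.1]{Wan} and extends it to genus two.
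\end{remark}

\end{document}
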